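\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb C}\newcommand{\BO}{\mathbb O}
\newcommand{\CC}{\mathcal C}\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\bG}{\mathbf G}\newcommand{\bM}{\mathbf M}
\newcommand{\sG}{\mathsf G}\newcommand{\sV}{\mathsf V}\newcommand{\sW}{\mathsf W}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
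\newcommand{\Sp}{\on{Sp}}\newcommand{\SO}{\on{SO}}\newcommand{\GL}{\on{GL}}
\newcommand{\Gr}{\on{Gr}}\newcommand{\IC}{\on{IC}}\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ext}{\on{Ext}}\newcommand{\Hom}{\on{Hom}}\newcommand{\End}{\on{End}}
\newcommand{\Rep}{\on{Rep}}\newcommand{\tr}{\on{tr}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\lc}{\mathrm{lc}}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\modu}{\text{-mod}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title[Relative Langlands duality for $\mathfrak{osp}(2n+1|2n)$]
{A simple proof of the relative Langlands duality for $\mathfrak{osp}(2n+1|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg, Kazhdan and Travkin identified the spherical category of the Weyl algebra of loops into $\BC^{2n+1}_+\otimes\BC^{2n}_-$ with a category of equivariant perfect complexes on $T^*\Sp(2n)\times\BC^{2n}_-$. We give a simpler proof. The Ext-algebra of the unit object is determined by one residue and one Euler class. Its formality, and the compatibility with both Hecke actions, follow from a list of invariants of low degree.
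\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The local duality}
The local conjecture of~\cite{bzsv} describes spherical sheaves on a loop space by coherent sheaves on a dual Hamiltonian variety. For a symplectic representation $\bM$ without an invariant polarization, the role of sheaves is played by modules over the Weyl algebra of $\bM(\!(t)\!)$, see~\cite{bdfrt}. For the representation $\BC^{2n+1}_+\otimes\BC^{2n}_-$ of $\SO(2n+1)\times\Sp(2n)$, the resulting category $\CC$ is a geometric version of the spherical vectors in the Weil representation. The dual variety is $T^*\Sp(2n)\times\BC^{2n}_-$.

\subsection{The subject of~\cite{bfkt}}
This case of the duality is the main theorem of~\cite{bfkt}; the opposite direction is in~\cite{bft}. The proof shows that $\CC$ is generated by the Hecke translates of a unit object, whose deequivariantized endomorphism algebra is formal by purity. Both steps refer to arguments of~\cite{bft}. The main task is then to show that a homomorphism
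\[\psi\colon\BC[\mathfrak{sp}(2n)\times\BC^{2n}]\to\fE\]
to the Ext-algebra is bijective. This uses the localization theorem, the fusion product, a pseudo-slice whose saturation has a complement of codimension two, and a uniqueness statement for equivariant maps out of that slice. Mezer~\cite{m} adapted the method to the even orthogonal case, and Fu~\cite{fu} treated general linear pairs. We know of no other proof of the theorem.

\subsection{The subject of this paper}
We prove the same theorem without purity, localization, fusion or slices. The argument rests on three observations.

(1) The graded character of $\fE$ can be computed in advance. One residue shows that it equals the character of the source of $\psi$. Thus $\psi$ is bijective as soon as it is injective.

(2) Injectivity can be tested on invariants. There $\psi$ is given by integrating an Euler class over a quadric.

(3) In degree two, $\fE$ is the sum of two adjoint representations, and the adjoint representation occurs in no exterior power of $\BC^{2n}$. This forces commutativity and formality.

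After \S\ref{poly} the equivalence is established, together with its compatibility with the orthogonal Hecke action. The remaining subsections treat the metaplectic action. In~\cite{bfkt} that action is examined on the unit object; we construct the commutation isomorphisms for all objects and check their associativity. No statement proved in~\cite{bfkt} is used. The geometric inputs are the two derived Satake equivalences that occur in the theorem, the construction of the Weil action, and the Lusztig--Kato formula.

\subsection{Sources}
The reduction to an Ext-algebra, the map $\psi$, the description of the first Hecke translate by a resolution of a cone, and the formula $x-v^2$ for the second moment map come from~\cite{bfkt}. The classification of orbits in \S\ref{orbits} is modelled on Howe's use of the lattice model~\cite[Chapter 5]{mvw}; for sheaves, compare~\cite{bft,fu,m}. The count in \S\ref{char} is a variant of the monopole formula~\cite{chz,bfn}, in the spirit of the Plancherel algebra of~\cite{bzsv}. The identity behind it is a form of the unramified computation in the doubling method~\cite{gpr}. The rigidity of $\Rep(\Sp(2n))$ proved in \S\ref{second} is an easy instance of a general phenomenon~\cite{nt}. Finally, \S\S\ref{formal}--\ref{end} use Kadeishvili's obstruction theory~\cite{kad} and higher homotopies in the sense of Shamash and Eisenbud~\cite{e}.

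\section{Setup}

\subsection{Weyl algebra}
Put $\CO=\BC[\![t]\!]$ and $\CK=\BC(\!(t)\!)$. Let $(V,\langle\,,\rangle)$ be symplectic of dimension $2n$, with a hyperbolic basis $e_i,e_i^*$. Let $(V',(\,,))$ be orthogonal of dimension $2n+1$, with a hyperbolic basis $e'_i,e_i'^*,e'_0$. We write
\[H=\SO(V'),\quad G=\Sp(V),\quad\fg=\on{Lie}G,\quad\bG=H\times G,\quad\bM=V'\otimes V.\]
The residue gives a symplectic form $\langle\,,\rangle$ on $\bM_\CK$. Let $\CW$ be its completed Weyl algebra, and $\CW\modu$ the renormalized dg-category of discrete modules.

The Lagrangian $t^{-1}\bM[t^{-1}]$ identifies $\CW\modu$ with $D$-modules on $Y=\bM_\CK/\bM_\CO$. The compact objects are the bounded coherent complexes supported on finite-dimensional subspaces. Our category
\[\CC=\CW\modu^{\bG_\CO,\lc}\]
consists of the equivariant objects whose underlying object is compact. It contains $E_0=\CW/\CW\bM_\CO$, the delta-module at $0\in Y$. The word \emph{fiber} will mean $!$-fiber.

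The group $\bG_\CK$ acts on $\CW\modu$, projectively along $G_\CK$, through its action on $\CW$; see~\cite[\S10]{r} and~\cite[\S2.4]{bdfrt}. On $Y$ this action has the usual description of a Schr\"odinger model.

(W1) For $k\in\bG_\CK$ and $\Lambda=k\bM_\CO$, the module $kE_0=\CW/\CW\Lambda$ is the direct image of the exponential of a quadratic form on $(\Lambda+\bM_\CO)/\bM_\CO\subset Y$. The form is zero if $\Lambda$ is stable under loop rotation.

(W2) The group $\bG_\CO$ acts by its linear action on $Y$, twisted by the exponential of an additive cocycle that vanishes on $\bG$. On the stabilizer of $m\in Y$ the cocycle is a character, with differential $\xi\mapsto\pm\frac12\langle\xi m,m\rangle$ for any lift of $m$.

The kernel of $\bG_\CO\to\bG$ is pro-unipotent. So Ext-groups in $\CC$ are those of ordinary $\bG$-equivariant $D$-modules on $Y$.

\subsection{Hecke categories}
Let $(\sG,\sV)$ be either $(H,V')$ or $(G,V)$. All $D$-modules on $\Gr_G$ are twisted at level $-1/2$. Points of $\Gr_\sG$ are self-dual lattices in $\sV_\CK$.

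Partitions $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$ index both the irreducible representations $V_\mu$ of $G$ and the $\sG_\CO$-orbits $\Gr^\mu_\sG$. The orbit contains the lattice $L_\mu$ obtained from $\sV_\CO$ by multiplying the $i$-th hyperbolic pair by $(t^{-\mu_i},t^{\mu_i})$. We have
\[\dim\Gr^\mu_H=\sum(2n+1-2i)\mu_i,\qquad\dim\Gr^\mu_G=\dim\Gr^\mu_H+|\mu|.\]
Let $\IC_\mu$ and $\nabla_\mu$ be the intermediate and the $*$-extension of the irreducible equivariant $D$-module on $\Gr^\mu_\sG$. We put $\omega=(1,0,\dots,0)$.

Let $S=\Sym(\fg[-2])$. For both groups $\sG$ there is a monoidal equivalence of dg-categories
\[D^G_\perf(S)\iso\on{D-mod}(\Gr_\sG)^{\sG_\CO,\lc},\qquad V_\lambda\otimes S\mapsto\IC_\lambda.\]
See~\cite{bf} and~\cite[\S12]{ag} for $H$, and~\cite{dlyz} for $G$; both are recalled in~\cite[\S2.1]{bft}. We denote the image of $U\otimes S$ by $\phi_\sG(U)$.

Let $T_\mu\to\Gr^\mu_\sG$ be the vector bundle whose fiber at $k\sG_\CO$ is the subspace $(k\bM_\CO+\bM_\CO)/\bM_\CO$ of $Y$, and let $\pi_\mu\colon T_\mu\to Y$ be the projection. Its rank $r_\mu$ is $2n|\mu|$ for $H$ and $(2n+1)|\mu|$ for $G$. Convolution with $\nabla_\mu$ integrates the homogeneous family $kE_0$ over $\Gr_\sG^\mu$. Hence (W1) gives
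\begin{equation}\label{push}
\nabla_\mu*E_0=\pi_{\mu*}\CL_\mu,
\end{equation}
where $\CL_\mu$ is a rank one connection on $T_\mu$, equivariant with the twist (W2). On the zero section it is constant, since the stabilizers there are connected. By base change,
\begin{equation}\label{costalk}
\Ext^\bullet_\CC(E_0,\nabla_\mu*E_0)=H^\bullet_\bG(\Gr^\mu_\sG)[\dim\Gr^\mu_\sG-r_\mu].
\end{equation}

\subsection{Main theorem}\label{main}
Let $S_1,S_2$ be the copies of $S$ attached to $H$ and $G$. We view them as polynomial functions of $x\in\fg$ and $y\in\fg$. The two convolution actions make $\CC$ a module over
\[\CH=D^{G\times G}_\perf(S_1\otimes S_2).\]

On the dual side, consider the dg-algebras with zero differential
\[\fG=\BC[\fg\times V]=S_1\otimes\Sym(\varPi V[-1]),\qquad\fA=\BC[G]\otimes\fG.\]
The coordinates $g,v,x$ have degrees $0,1,2$; the symbol $\varPi$ records that the coordinates of $v$ commute. The action of $G\times G$ sends $(g,x,v)$ to $(g_1gg_2^{-1},g_1xg_1^{-1},g_1v)$. With $v^2=\langle v,\cdot\rangle v\in\fg$, the moment map
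\[x\mapsto x,\qquad y\mapsto g^{-1}(x-v^2)g\]
makes $\fA$ an algebra over $S_1\otimes S_2$. So $\CH$ acts on $D^{G\times G}_\perf(\fA)\cong D^G_\perf(\fG)$.

Two conventions enter here. First, the coordinate $y$ depends on an invariant form on $\fg$, so it is defined up to a scalar. Second, in identifying the product of the two Hecke categories with $\CH$, we may let representations that are odd for the centers of different factors either commute or anticommute. This sign rule affects neither action taken separately. Both conventions are fixed in the proof of Proposition~\ref{B}.

\begin{thm}[\cite{bfkt}]\label{main thm}
There is an equivalence of triangulated categories
\[\Phi\colon D^{G\times G}_\perf(\fA)\iso\CW\modu^{\SO(V')_\CO\times\Sp(V)_\CO,\lc}\]
taking $\fA$ to $E_0$ and commuting with the action of $\CH$. That is, there are isomorphisms $\Phi(P\otimes X)\cong P*\Phi(X)$, natural in $P\in\CH$ and in $X$, and compatible with the associativity and unit constraints.
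\end{thm}

\section{The proof}

\subsection{Relevant orbits}\label{orbits}
Call $m\in Y$ \emph{relevant} if the character in (W2) has zero differential. The fiber of an object of $\CC$ at $m$ is equivariant against this character, so it vanishes unless $m$ is relevant. Let $\BO_\mu\subset Y$ be the $\bG_\CO$-orbit of
\[m_\mu=\sum t^{-\mu_i}e'_i\otimes e_i.\]

\begin{lem}\label{relevant}
The relevant orbits are exactly the $\BO_\mu$. They are distinct, and their stabilizers are connected.
\end{lem}

\begin{proof}
We have $\langle\xi m_\mu,m_\mu\rangle=0$ for all $\xi$, so $m_\mu$ is relevant. Its elementary divisors determine $\mu$.

Conversely, let $m\in\bM_\CK$ represent a relevant point. The functional $\xi\mapsto\langle\xi m,m\rangle$ on $\on{Lie}\bG_\CO$ factors through $\xi\mapsto\xi m\in Y$. So it equals $\langle\xi m,u\rangle$ for some $u\in\bM_\CO$, and it becomes zero when we replace $m$ by $m-u/2$. Then both contractions of $m\otimes m$, in $V_\CK\otimes V_\CK$ and in $V'_\CK\otimes V'_\CK$, are integral.

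Write $m=\sum t^{-\mu_i}u'_i\otimes u_i$ in Smith normal form, where the $u_i'$ and the $u_i$ are parts of $\CO$-bases. Let $\mu_1\geq\dots\geq\mu_\ell$ be the positive exponents. Integrality gives
\[(u'_i,u'_j),\ \langle u_i,u_j\rangle\in t^{\mu_i+\mu_j}\CO\qquad(i,j\leq\ell).\]
Choose $w_j\in V_\CO$ with $\langle w_j,u_i\rangle=\delta_{ij}$, and replace $u_i$ by $u_i-\frac12\sum_{j\leq\ell}\langle u_i,u_j\rangle w_j$. This does not change the class of $m$ in $Y$. The new Gram matrix is quadratic in the old one, so iteration converges to an isotropic family $u_1,\dots,u_\ell$. Do the same with the $u'_i$. Then $\ell\leq n$, and Witt's theorem over $\CO$ moves our point to $m_\mu$.

Reduction modulo $t$ maps the stabilizer of $m_\mu$ to $\bG$ with pro-unipotent kernel. Comparing poles in the equation $km_\mu=m_\mu$, we see that the image preserves the isotropic flags spanned by $\{e'_i:\mu_i\geq j\}$ and by $\{e_i:\mu_i\geq j\}$, for $j\geq1$. It also fixes the tensors $\sum_{\mu_i=j}e'_i\otimes e_i$ in the graded pieces. These conditions define a group with Levi factor
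\[\prod_{j\geq1}\GL(n_j)\times\SO(2n-2\ell+1)\times\Sp(2n-2\ell),\qquad n_j=\#\{i:\mu_i=j\}.\]
This Levi factor is connected and fixes $m_\mu$. Hence the stabilizer is connected.
\end{proof}

Thus every coherent equivariant module on $\BO_\mu$ is a sum of copies of one rank one connection. Let $\CN_\mu\in\CC$ be its $*$-extension.

\begin{cor}\label{devissage}
Every $X\in\CC$ is an iterated extension of shifts of the $\CN_\mu$. The number of occurrences of $\CN_\mu$ is the total dimension of the fiber of $X$ at $m_\mu$.
\end{cor}

\begin{proof}
A coherent $D$-module is generically locally free on its support. So the points with nonzero fiber are dense in the support of $X$. They lie in finitely many orbits $\BO_\mu$, one of which is therefore open in the support. Let $j$ be its embedding. Then $j_*j^!X$ is an extension of the required number of shifts of $\CN_\mu$. The cocone of $X\to j_*j^!X$ lies in $\CC$, has smaller support, and has the same fibers as $X$ off $\BO_\mu$. We conclude by induction.
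\end{proof}

\subsection{The unit object generates}

\begin{lem}\label{fiber}
For either group $\sG$, the fiber of $\nabla_\mu*E_0$ at $m_\nu$ is zero unless $|\nu|<|\mu|$ or $\nu=\mu$. At $m_\mu$ it is one-dimensional. For $\mu=\omega$ this line lies in degree $4n-1=\dim\BO_\omega$.
\end{lem}

\begin{proof}
The variety $\pi_\mu^{-1}(m_\nu)$ consists of the $L\in\Gr_\sG^\mu$ with $L+\sV_\CO\supset L_\nu+\sV_\CO$. These two lattices have lengths $|\mu|$ and $|\nu|$ over $\sV_\CO$. If the lengths agree, then so do the lattices, and $\nu=\mu$. This proves the first claim.

Suppose that $L+\sV_\CO=L_\mu+\sV_\CO$; we omit the primes when $\sV=V'$. By duality, $L\cap\sV_\CO=L_\mu\cap\sV_\CO$. So $L$ is generated by this intersection and by vectors
\[t^{-\mu_i}\Bigl(e_i+\sum_jc_{ij}e_j^*\Bigr),\qquad c_{ij}\in t^{\mu_i}\CO/t^{\mu_i+\mu_j}\CO.\]
Self-duality of $L$ says that $(c_{ij})$ lifts to a matrix over $\CO$ that is skew-symmetric for $H$ and symmetric for $G$. The transformations $e_i\mapsto e_i+\sum c_{ij}e_j^*$ given by such matrices form a vector group in $\sG_\CO$ fixing $m_\mu$.

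Hence $\pi_\mu^{-1}(m_\mu)$ is an affine space, homogeneous under this group. Since $m_\mu$ is relevant, $\CL_\mu$ is constant on it. By~\eqref{push}, the fiber at $m_\mu$ is a line in degree $\dim T_\mu-2\dim\pi_\mu^{-1}(m_\mu)$. For $\mu=\omega$ this is $(4n-1)-0$ for $H$ and $(4n+1)-2$ for $G$.
\end{proof}

\begin{cor}\label{generate}
The objects $\phi_H(U)*E_0$, $U\in\Rep(G)$, generate $\CC$.
\end{cor}

\begin{proof}
The triangulated subcategory they generate contains all $\nabla_\mu*E_0$. By Corollary~\ref{devissage}, Lemma~\ref{fiber} and induction on $|\mu|$, it contains all $\CN_\mu$.
\end{proof}

\subsection{The character of the Ext-algebra}\label{char}
Let $\fR$ be the inner endomorphism algebra of $E_0$ with respect to $\CH$. We represent it by a cofibrant $G\times G$-equivariant dg-algebra over $S_1\otimes S_2$; in particular, $S_1\otimes S_2$ is central. Since $\CH$ is rigid and $E_0$ generates, the Barr--Beck theorem~\cite[Chapter 1]{gr} gives an equivalence of $\CH$-module categories
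\begin{equation}\label{bb}
\CC\cong D_\perf^{G\times G}(\fR).
\end{equation}
Put $\fB=H^\bullet(\fR)$ and $\fE=\fB^{1\times G}$. Thus $\fE$ is the Ext-algebra deequivariantized with respect to the first action:
\begin{equation}\label{dictionary}
\Ext^\bullet_\CC(\phi_H(U)*E_0,\phi_H(U')*E_0)=(\Hom(U,U')\otimes\fE)^G.
\end{equation}

We recall the Lusztig--Kato formula~\cite{l,kato}. Let $s_1,\dots,s_n$ be the coordinates on a maximal torus of $G$, with positive roots $s_i^2$ and $s_is_j^{\pm1}$ for $i<j$. Let $\sW$ be the Weyl group, and $\sW_\mu(q)$ the Poincar\'e polynomial of the stabilizer of $\mu$ in $\sW$. Put
\[\Delta_\pm=\prod_{\alpha>0}\frac{1-s^{\pm\alpha}}{1-qs^{\pm\alpha}},\qquad
P_\mu=\frac1{\sW_\mu(q)}\sum_{\sigma\in\sW}\sigma(s^\mu/\Delta_-).\]
Expand the character of $V_\lambda$ as $\chi_\lambda=\sum_\mu K_{\lambda\mu}(q)P_\mu$. The formula says that, on $\Gr_H$, the module $\IC_\lambda$ is an iterated extension of the $\nabla_\mu[-2i]$, each occurring with multiplicity the coefficient of $q^i$ in $K_{\lambda\mu}$. Only $\mu$ with $|\mu|\equiv|\lambda|\pmod2$ occur.

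\begin{prop}\label{count}
The graded $G$-modules $\fE$ and $\fG$ are isomorphic.
\end{prop}

\begin{proof}
Let $z$ record the degree, and put $q=z^2$. All representations of $G$ are self-dual, so the multiplicity space of $V_\lambda$ in $\fE$ is $\Ext^\bullet_\CC(E_0,\IC_\lambda*E_0)$.

We apply~\eqref{costalk} with $\sG=H$. Here $r_\mu-\dim\Gr^\mu_H=\sum(2i-1)\mu_i$. The Poincar\'e series of $H^\bullet_H(\Gr_H^\mu)$ is $1/((1-q)^n\sW_\mu(q))$, and that of $H^\bullet_G(\pt)$ is $\prod(1-z^{4i})^{-1}$. All contributions have the parity of $|\lambda|$, so the connecting maps vanish. The graded multiplicity of $V_\lambda$ in $\fE$ is therefore
\begin{equation}\label{monopole}
\sum_\mu\frac{K_{\lambda\mu}(q)}{(1-q)^n\sW_\mu(q)}\prod_{i=1}^n\frac{z^{(2i-1)\mu_i}}{1-z^{4i}}.
\end{equation}

Now put $f_u=\prod_i(1-us_i)^{-1}(1-u/s_i)^{-1}$, and let $\oint$ denote the average over the compact torus, for $|u|,|q|<1$. By Weyl's integration formula, the graded multiplicity of $V_\lambda$ in $\fG$ is
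\[\frac1{(1-q)^n|\sW|}\oint\chi_\lambda f_z\Delta_+\Delta_-
=\sum_\mu\frac{K_{\lambda\mu}(q)}{(1-q)^n\sW_\mu(q)}\,I_\mu(z),\]
where $I_\mu(u)=\oint s^\mu f_u\Delta_+$. In the disc $|s_1|\leq1$, the form $s^\mu f_u\Delta_+\,ds_1/s_1$ has a single pole, at $s_1=u$. Taking the residue gives
\[I_\mu(u)=\frac{u^{\mu_1}}{1-qu^2}\,I_{(\mu_2,\dots,\mu_n)}(qu),\]
with the integral for $\Sp(2n-2)$ on the right. By induction, $I_\mu(z)$ is the product in~\eqref{monopole}.
\end{proof}

\subsection{The Ext-algebra is polynomial}\label{poly}
By Proposition~\ref{count},
\[\fE^0=\BC,\qquad\fE^1\cong V,\qquad\fE^2\cong\fg\oplus\Sym^2V\cong\fg\oplus\fg.\]
Since $\Lambda^2V$ does not contain $\fg$, the elements of $\fE^1$ commute with each other. Together with the central map $S_1\to\fE$, they define an equivariant homomorphism $\psi\colon\fG\to\fE$.

\begin{prop}\label{psi}
The homomorphism $\psi$ is an isomorphism.
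\end{prop}

\begin{proof}
We begin with the invariants
\[\fE^G=\Ext^\bullet_\CC(E_0,E_0)=H^\bullet_H(\pt)\otimes\BC[c_2,c_4,\dots,c_{2n}],\]
where the $c_{2j}\in H_G^\bullet(\pt)$ are the Chern classes of $V$. The first factor is the image of $S_1^G=\Ext^\bullet(\IC_0,\IC_0)$.

The closed orbit $Q=\Gr_H^\omega$ is the quadric of isotropic lines in $V'$, of dimension $2n-1$. Its lattices are stable under loop rotation, so $\CL_\omega$ is constant. Thus $E_\omega=\phi_H(V)*E_0$ is the direct image of the constant $D$-module on the total space $T_\omega$ of $\CO_Q(-1)\otimes V$.

By~\eqref{dictionary}, the spaces $\Ext^1(E_0,E_\omega)$ and $\Ext^1(E_\omega,E_0)$ are lines, spanned by $v$ and $\langle v,\cdot\rangle$. The first contains the Gysin map of the zero section. The second contains restriction to the zero section followed by integration over $Q$. Also,
\[H^2_H(Q)=\Ext^2(\IC_\omega,\IC_\omega)=(\End V\otimes\fg)^G\]
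is a line, spanned both by $h=c_1(\CO_Q(1))$ and by $x$. Composing these morphisms, we see that for $1\leq k\leq n$ the class
\[\int_Qh^{2k-1}\on{eu}(\CO_Q(-1)\otimes V)=\sum_{j=0}^nc_{2j}\int_Qh^{2n-1+2(k-j)}\]
is a multiple of $\psi(\langle v,x^{2k-1}v\rangle)$. The terms with $j>k$ vanish, the term with $j=k$ is $2c_{2k}$, and the remaining integrals lie in $H_H^\bullet(\pt)$. By induction, the image of $\psi$ contains every $c_{2k}$. So $\fG^G\to\fE^G$ is surjective. By Proposition~\ref{count}, it is bijective.

Suppose that $\ker\psi\neq0$. Every irreducible representation embeds in some $V^{\otimes k}$. So there is a nonzero equivariant polynomial map $p\colon\fg\times V\to V^{\otimes k}$ whose coordinates lie in $\ker\psi$. For generic $(x,v)$ the vectors $x^iv$ span $V$. Pairing $p$ with a suitable $x^{i_1}v\otimes\dots\otimes x^{i_k}v$ therefore gives a nonzero invariant in the ideal $\ker\psi$, a contradiction. Hence $\psi$ is injective, and it is bijective by Proposition~\ref{count}.
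\end{proof}

\begin{rem}
This already gives the equivalence, compatibly with the first Hecke action. As in~\eqref{bb}, we have $\CC\cong D^G_\perf(\fR^{1\times G})$. The cobar resolution of $\fG$ over $S_1$ is freely generated by the $\Lambda^kV$, $k\geq1$, all placed in degree one. Lift $\psi|_V$ to a map into the cocycles of $\fR^{1\times G}$. The obstruction to extending it over $\Lambda^kV$ lies in $\Hom_G(\Lambda^kV,\fE^2)=0$. So $\fR^{1\times G}$ is quasi-isomorphic to $\fG$ over $S_1$. What follows is needed only to include the second action.
\end{rem}

\subsection{The second Hecke action}\label{second}

\begin{lem}\label{two}
We have $\phi_G(V)*E_0\cong\phi_H(V)*E_0$.
\end{lem}

\begin{proof}
For both groups, $\Ext^\bullet(\IC_0,\IC_\omega)=(V\otimes S)^G=0$, whence $\IC_\omega=\nabla_\omega$. Let $X=\nabla_\omega*E_0$. By Lemma~\ref{fiber}, it is an extension to $\BO_\omega\cup\{0\}$ of the irreducible connection on $\BO_\omega$. In both cases $r_\omega-\dim\Gr_\sG^\omega=1$, so $\Ext^{\leq0}(E_0,X)=0$ by~\eqref{costalk}. As $V$ is self-dual, also $\Ext^{\leq0}(X,E_0)=0$. These two conditions characterize the intermediate extension.
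\end{proof}

\begin{prop}\label{B}
There is an isomorphism $\fB\cong\fA$ of graded $G\times G$-equivariant algebras over $S_1\otimes S_2$.
\end{prop}

\begin{proof}
a) \emph{Degree zero.} Since $\fE^0=\BC$, the functor $U\mapsto\phi_H(U)*E_0$ embeds $\Rep(G)$ fully faithfully in the homotopy category of $\CC$. The two actions commute and $V$ generates $\Rep(G)$. So Lemma~\ref{two} shows that the second action preserves the image. It is thus given there by a monoidal functor $F\colon\Rep(G)\to\Rep(G)$ with $F(V)\cong V$.

A monoidal functor out of $\Rep(G)$ kills no nonzero object. Hence $F$ permutes the irreducible summands of $V\otimes V$, which are pairwise distinct. The element $\tr(y^2)\in S_2^G=H^\bullet_G(\pt)$ is a nonzero multiple of $c_2$, so $y$ is nonzero in $\fB$. Therefore $F(\fg)$ occurs in $\fE^2$, and $F(\fg)\cong\fg$.

It follows that $F$ preserves the projector of $V\otimes V$ onto $\Sym^2V$, hence the flip. So $F$ is symmetric. By Tannaka duality it comes from an endomorphism of $G$. This endomorphism preserves $V$, so it is an automorphism, necessarily inner. Thus $\Rep(G\times G)$ acts on our copy of $\Rep(G)$ by restriction to the diagonal, and $\fB^0=\BC[G]$.

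b) \emph{Commutativity.} The group $1\times G$ acts simply transitively on $G$, so the multiplication map $\BC[G]\otimes\fE\to\fB$ is bijective. It remains to commute $\BC[G]$ with $\fB^1$.

Let $\fm\subset\BC[G]$ be the ideal of the identity. Right multiplication makes $\fB^1/\fm\fB^1\cong V$ a $\BC[G]$-module, equivariant for conjugation. Its support is finite, hence central. Choose a point $\epsilon=\pm1$ of the support. The subspace killed by the ideal of $\epsilon$ is nonzero and $G$-stable, so it is all of $V$. Thus, for $b\in\fB^1$ and $f\in\BC[G]$, the element
\[b\,f(g)-f(\epsilon g)\,b\]
lies in $\fm\fB^1$. By equivariance the same holds for every maximal ideal, so this element is zero.

Changing the sign rule of \S\ref{main} changes the relative sign of $vf$ and $fv$ for odd $f$, and so replaces $\epsilon$ by $-\epsilon$. We take the rule for which $\epsilon=1$. Then $\fB\cong\fA$ as an equivariant $S_1$-algebra.

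c) \emph{The moment map.} By equivariance, $y=g^{-1}(ax+bv^2)g$ for some scalars $a,b$. Hence
\[\tr(y^2)=a^2\tr(x^2)+2ab\langle v,xv\rangle.\]
The left side is a nonzero multiple of $c_2$, while $\tr(x^2)\in H^\bullet_H(\pt)$. So $ab\neq0$. We normalize $y$ so that $a=1$, and rescale $v$ so that $b=-1$.
\end{proof}

\subsection{Formality}\label{formal}
To keep track of the central elements $y$, we package them as a curvature. Let $\zeta\in\fg$ be a new variable of degree zero, acted on by the second copy of $G$. Put
\[\kappa=\tr(\zeta y)=\sum\zeta^ay_a.\]

Consider the $G\times G$-equivariant, $S_1$-multilinear Hochschild cochains $\fA^{\otimes k}\to\fA[\![\zeta]\!]$, $k\geq0$. Suppose such a cochain raises degrees by $e$ and is homogeneous of degree $j$ in $\zeta$. We say that it has \emph{total degree} $k+e$, \emph{order} $j$ and \emph{weight} $2j-e$. Order and weight are additive for the Gerstenhaber bracket. Let $\partial_0$ be the Hochschild differential, and put $\partial=\partial_0+[\kappa,\cdot\,]$. This differential preserves weights.

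\begin{lem}\label{hh}
Let $\varphi$ have total degree $2$ and weight $w>0$. If $\partial\varphi\equiv0\bmod(\zeta)^4$, then $\varphi\equiv\partial\gamma\bmod(\zeta)^3$ for some $\gamma$ of total degree $1$ and weight $w$.
\end{lem}

\begin{proof}
Let $K$ be the cohomology of $\partial_0$, with the differential induced by $[\kappa,\cdot\,]$. Suppose that the lowest term of $\varphi$ has order $j\leq2$. It defines a cocycle in $K$, and if this cocycle is exact, subtracting a suitable $\partial\gamma$ raises $j$. So it suffices to show that $H^2(K)$ vanishes in positive weight and order at most $2$.

The element $(-1,-1)\in G\times G$ acts on $\fA^i$ by $(-1)^i$. Hence $e$ is always even, and the grading of $\fA$ causes no signs in the Hochschild complex. The algebra $\fA$ is smooth over $S_1$. By the Hochschild--Kostant--Rosenberg theorem~\cite{hkr}, $K$ consists of the invariant polyvector fields along $G\times V$ with coefficients in $\BC[\![\zeta]\!]$, and its differential is contraction with $d\kappa$.

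Restrict to $g=1$, and use $y=x-v^2$ as a coordinate instead of $x$. In each order, $K$ then agrees with the complex
\[\bigl(\BC[\zeta,y,v]\otimes\Lambda(\xi,\eta)\bigr)^G,\qquad\xi\mapsto[\zeta,y],\quad\eta\mapsto\zeta v,\]
up to nonzero constants in the differential. Here $\xi\in\fg$ and $\eta\in V$ are anticommuting variables of total degrees $1$ and $0$.

The $2n$ equations $\zeta v=0$ form a regular sequence, because $\zeta\mapsto\zeta v$ is onto $V$ for $v\neq0$. So we may replace our complex by
\[\bigl(\BC[\zeta,y,v]/(\zeta v)\otimes\Lambda(\xi)\bigr)^G.\]
In total degree $2$ and order $j$, this is a quotient of the space of invariants in
\[\Sym^j\fg\otimes\bigl(\fg\oplus\Sym^2V\oplus(V\otimes\fg)\oplus\Lambda^2\fg\bigr).\]
The summand $V\otimes\fg$ is odd for the center and contributes nothing. We have
\[\Lambda^2\fg=\fg\oplus V_{(3,1)},\qquad\Sym^2\fg=V_{(4)}\oplus V_{(2,2)}\oplus V_{(1,1)}\oplus\BC,\]
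where partitions with two parts are omitted if $n=1$. So there are no invariants for $j=0$ or $j=2$. For $j=1$ there are three:
\[\tr(\zeta y),\qquad\langle v,\zeta v\rangle,\qquad\tr(\zeta\xi\xi).\]
The first has weight zero, and the second vanishes in the quotient. The third is not closed, since its differential is $\tr([\zeta,[\zeta,y]]\xi)\neq0$.
\end{proof}

\begin{prop}\label{ainf}
Over $S_1[\zeta]/(\zeta)^3$ there is an equivariant morphism of curved $A_\infty$-algebras $(\fA,\kappa)\to(\fR,\kappa)$ whose reduction modulo $\zeta$ induces the isomorphism of Proposition~\ref{B}.
\end{prop}

\begin{proof}
As $\kappa$ is closed and central, $(\fR[\![\zeta]\!],\kappa)$ is a curved dg-algebra. As $\fA$ is free over $S_1$, the complex $\fR$ is equivariantly homotopy equivalent to $\fA$ over $S_1$. Homotopy transfer~\cite[\S5.4]{fooo} gives a curved $A_\infty$-structure on $\fA[\![\zeta]\!]$, and a morphism from it to $(\fR[\![\zeta]\!],\kappa)$ that is a quasi-isomorphism modulo $\zeta$. Both are given by universal formulas, so they are equivariant and $S_1$-linear.

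A component of this structure with $k$ arguments and order $j$ has weight $2j+k-2$. By Proposition~\ref{B}, the components of weight $\leq0$ are the product of $\fA$ and the curvature $\kappa$. The remainder $\varphi=\sum_{w>0}\varphi_w$ satisfies
\[\partial\varphi+\tfrac12[\varphi,\varphi]=0.\]
Suppose that $\varphi_i\equiv0\bmod(\zeta)^3$ for all $i<w$. Then $\partial\varphi_w\equiv0\bmod(\zeta)^6$, and Lemma~\ref{hh} gives $\gamma$ with $\varphi_w\equiv\partial\gamma\bmod(\zeta)^3$. The gauge transformation $\exp(\gamma)$ replaces $\varphi_w$ by $\varphi_w-\partial\gamma$ and leaves the lower weights unchanged. The product of these transformations converges, since their weights increase. It makes $\varphi\equiv0\bmod(\zeta)^3$.
\end{proof}

\subsection{End of the proof}\label{end}
A morphism as in Proposition~\ref{ainf} is a twisting cochain on the bar construction of $\fA$. Form the two-sided twisted tensor product over $S_1$,
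\[\Gamma=\fA\otimes\on{Bar}(\fA)\otimes\fR.\]
It is an $(\fA,\fR)$-bimodule. Modulo $(\zeta)^3$ it carries an invariant operator
\[d+\sum\zeta^a\rho_a+\sum\zeta^a\zeta^b\rho_{ab},\qquad\rho_{ab}=\rho_{ba},\]
whose square is the difference of the left and right curvatures. Here $d$ is a bimodule differential, and $\rho_a,\rho_{ab}$ are bimodule endomorphisms of degree one. Writing $y_a^L,y_a^R$ for left and right multiplication, we obtain
\begin{equation}\label{homotopies}
[d,\rho_a]=y_a^L-y_a^R,\qquad[\rho_a,\rho_b]=-2[d,\rho_{ab}].
\end{equation}
From now on $y_a$ runs over the generators of $S_1$ as well. Since $\Gamma$ is $S_1$-linear, \eqref{homotopies} remains true if we put $\rho_a=\rho_{ab}=0$ for the new indices.

The bar complex is a resolution, so $\fR\to(\Gamma,d)$ is a quasi-isomorphism of right modules, and $H^\bullet(\Gamma)$ is the regular $\fA$-bimodule. Hence
\[\Phi(X)=X\otimes_\fA\Gamma\]
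is an equivalence $D^{G\times G}_\perf(\fA)\iso D^{G\times G}_\perf(\fR)$. By~\eqref{bb} the target is $\CC$, and $\Phi(\fA)=E_0$.

It remains to commute $\Phi$ with $\CH$. Let $\Lambda$ be the exterior Hopf algebra on primitive generators $\theta^a$ of degree $-1$, dual to the $y_a$. By Koszul duality~\cite{gkm}, the monoidal functor
\[N\mapsto P_N=\Bigl(N\otimes S_1\otimes S_2,\ d_N+\sum\theta^ay_a\Bigr)\]
identifies $\CH$ with the category of finite-dimensional equivariant dg-modules over $\Lambda$, localized at the quasi-isomorphisms. So it suffices to construct isomorphisms natural in $N$ and in a cofibrant module $X$.

Both $\Phi(P_N\otimes X)$ and $P_N*\Phi(X)$ have underlying graded module $N\otimes X\otimes_\fA\Gamma$. Their differentials are
\[d^L=d+\sum\theta^ay_a^L\qquad\text{and}\qquad d^R=d+\sum\theta^ay_a^R.\]
The operator $\tau_N=\sum\theta^a\rho_a$ is invariant, nilpotent and of degree zero. The elements $\theta^ay_a^L$ and $\theta^ay_a^R$ are central in $\Lambda\otimes\End(\Gamma)$, where $\End$ denotes bimodule endomorphisms. By~\eqref{homotopies}, $[d,\tau_N]=d^R-d^L$, and this element is central. Therefore
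\[e^{-\tau_N}\colon\Phi(P_N\otimes X)\iso P_N*\Phi(X)\]
is an isomorphism of dg-modules. It is natural in $N$ and $X$, and it is the identity for the unit $N=\BC$.

For associativity, put $\tau=\tau_N$ and $\tau'=\tau_{N'}$, so that $\tau_{N\otimes N'}=\tau+\tau'$. We must show that $e^{-\tau'}e^{-\tau}e^{\tau+\tau'}$ is homotopic to the identity. By the Campbell--Hausdorff formula it equals $e^c$, where $c$ is a finite linear combination of $[\tau,\tau']$ and its iterated brackets with $\tau$ and $\tau'$.

We compute in the dg-algebra $\Lambda\otimes\Lambda\otimes\End(\Gamma)$, on which $d$, $d^L$ and $d^R$ induce the same differential. The second relation in~\eqref{homotopies} shows that $[\tau,\tau']$ is a coboundary. Bracketing with $\tau$ or $\tau'$ preserves coboundaries, because $[d,\tau]$ and $[d,\tau']$ are central. So $c$ is a coboundary, and so is $e^c-1$. Theorem~\ref{main thm} is proved.\qed

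\end{document}
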